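\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\phi}{\varphi}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Effectively inseparable word problems via elementary matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
(1) We give a short proof from first principles of the theorem of Nies and
Sorbi that some finitely presented group has a uniformly effectively
inseparable word problem. No embedding theorem or normal form theorem is
used. (2) This word problem is computably isomorphic to provable equivalence
in Peano arithmetic, which answers a question of theirs. (3) Their two
theorems on groups of computable permutations follow from a single
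construction.
\end{abstract}

\maketitle

\section{Introduction}
An equivalence relation $E$ on $\omega$ is \emph{computably reducible} to an
equivalence relation $E'$ if some computable function $f$ satisfies
\[
x \mathrel{E} y \Leftrightarrow f(x) \mathrel{E'} f(y)
\]
for all $x,y$. A member of a class of equivalence relations is
\emph{universal} for the class if all members reduce to it. For computably
enumerable equivalence relations, or \emph{ceers}, Andrews et
al.~\cite{ceers} showed that universality follows from being uniformly
effectively inseparable (u.e.i.). Finitely presented (f.p.) groups supply
examples of ceers through their word problems. Miller~III~\cite{Miller71}
found one that is universal, and the main theorem of Nies and
Sorbi~\cite[Theorem~3.2]{NS} provides one that is u.e.i.

Their proof begins with a computably presented group of
Miller~III~\cite{Miller81} having one effectively inseparable pair of classes
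$([1],[w])$. The Higman Embedding Theorem~\cite{Higman} places it inside a
f.p.\ group. A construction of Rabin~\cite{Rabin}, by HNN-extensions and an
amalgamated product, enlarges that group until $w$ generates it normally.
Lastly, inseparability is propagated through products and conjugates of $w$.

In Theorem~\ref{thm:main} we replace all of these steps by one explicit
presentation. To prove inseparability it is enough to derive certain
equalities from the relations, and to know that the group is nontrivial. The
equalities come from a commutator identity, and nontriviality is witnessed by
$5\times 5$ elementary matrices. The proof occupies Sections~\ref{sec:back}
and~\ref{sec:main}, and assumes only basic facts about Turing machines and the
$s$-$m$-$n$ theorem. In particular it does not presuppose that some f.p.\
group has an unsolvable word problem.

The ingredients have a history. Lemma~\ref{lem:post} is Post's encoding of a
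machine in a monoid~\cite{Post}. Lemma~\ref{lem:comm} is the small part that
we need of the theorem of Krsti\'c and McCool~\cite[Theorem~3]{KM} that the
Steinberg group $\mathrm{St}_n$, $n\ge 4$, of a f.p.\ ring is f.p.; with five
indices it has a brief direct proof. The use of an inseparable pair goes back
to~\cite{Miller81}. Earlier, McKenzie and Thompson~\cite{MT} obtained
unsolvable word problems from finitely many relations true in a concrete
group, and Kharlampovich~\cite{Kh} simulated machines by iterated commutators.
The closest recent construction is that of Chatterji and Kassabov~\cite{CK}.
They use elementary matrices to embed a computably presented group in a f.p.\
group normally generated by a prescribed element, and
Lemma~\ref{lem:ring} is akin to their Lemma~4. Their argument could replace
Rabin's in~\cite{NS}, but it still starts from Higman's theorem.

The last two sections are not needed for the main theorem. In
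Theorem~\ref{thm:PA} we answer the question in \cite[Section~4]{NS} whether the
word problem of a f.p.\ group can be computably isomorphic to provable
equivalence in Peano arithmetic. In Section~\ref{sec:perm} we shorten the
proofs of the other two results announced in~\cite{NS}.

\section{Background and preliminaries}\label{sec:back}
\subsection*{Group theory}
We write $F(X)$ for the free group on a finite set $X$, and identify it
effectively with $\omega$. If $G$ is presented on the generators $X$, its
\emph{word problem} $=_G$ is the equivalence relation on $F(X)$ of having the
same image in $G$. The class of $g$ is $[g]_G$. Our convention for commutators
is $[a,b]=aba^{-1}b^{-1}$. In a matrix ring over any ring with $1$, let
$e_{ij}$ be the matrix units. For $i\ne j$ the elementary matrix $I+re_{ij}$
is invertible, and multiplying out gives
\begin{equation}\label{eq:elem}
\begin{aligned}
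{}[I+re_{ij},\,I+r'e_{kl}]&=I &&(j\ne k,\ i\ne l),\\
{}[I+re_{ik},\,I+r'e_{kj}]&=I+rr'e_{ij} &&(i,j,k \text{ distinct}).
\end{aligned}
\end{equation}

\subsection*{Effective inseparability}
As usual $\phi_n$ is the $n$-th partial computable function and $W_n$ is its
domain. Disjoint sets $A,B$ form an \emph{effectively inseparable} pair if
they have a \emph{productive} function: a partial computable $\psi$ such that
$\psi(u,v)$ converges to a number outside $W_u\cup W_v$ whenever $W_u\supseteq
A$ and $W_v\supseteq B$ are disjoint.

\begin{defn}[\cite{Bernardi}]
A ceer $E$ is \emph{u.e.i.} if, from any $E$-inequivalent $a,b$, one can
compute an index of a productive function for the pair $([a]_E,[b]_E)$.
\end{defn}

The relation with one class meets this condition vacuously, so we must take
care that our group is nontrivial. We fix the standard pair
\[
K_0=\{n:\phi_n(n)\downarrow=0\},\qquad K_1=\{n:\phi_n(n)\downarrow=1\}.
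\]
It has a total productive function $\psi$. Namely, let $\psi(u,v)$ be an index
of a program that waits for its input to appear in $W_u$ or in $W_v$, and
outputs $1$ in the first case and $0$ in the second. If $W_u\supseteq K_0$ and
$W_v\supseteq K_1$ are disjoint, then $\psi(u,v)$ cannot lie in either of them
without lying in the other.

\subsection*{Machines and monoids}
The set of words over an alphabet $\Sigma$ is $\Sigma^*$.

\begin{lem}[after Post~\cite{Post}]\label{lem:post}
There are a finite alphabet $\Sigma$, a finite set $T$ of pairs of nonempty
words, letters $q_0,q_1\in \Sigma$, and a computable sequence of nonempty
words $(w_n)_{n\in\omega}$ such that, in the monoid
$M=\langle \Sigma;\ u=v \text{ for } (u,v)\in T\rangle$,
\[
q_0\ne q_1,\qquad w_n=q_0 \text{ if } n\in K_0,\qquad w_n=q_1 \text{ if } n\in K_1.
\]
\end{lem}

\begin{proof}
Take a deterministic Turing machine computing $n\mapsto\phi_n(n)$, and store
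the two halves of its tape on two stacks, each with a bottom marker. Let
$\Sigma$ consist of the states and the stack symbols of this two-stack
machine. A \emph{configuration} is a word $uqv$ with exactly one state letter
$q$; here $u,v$ are the stacks, with their tops next to $q$. Each nonhalting
state $q$ either pushes a symbol, or pops a symbol and branches on it. Thus
$q$ has one of the following four sets of rules, where $p$ and the $p_a$ are
states:
\[
\{q\to ap\},\quad \{q\to pa\},\quad \{aq\to p_a\}_{a},\quad \{qa\to p_a\}_{a}.
\]
In the last two sets $a$ ranges over the stack symbols. Let $T$ be the set of
all rules and $w_n$ the initial configuration on input $n$. We arrange that on
output $\epsilon\in\{0,1\}$ the machine empties both stacks and enters a
halting state $q_\epsilon$, which has no rules. Then $w_n$ rewrites to
$q_\epsilon$ for $n\in K_\epsilon$.

The rules preserve the number of state letters, so every word equal to $q_1$
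in $M$ is a configuration. A configuration has at most one successor, and
$q_1$ has none. Hence if $w'$ is the successor of a configuration $w$, then
$w$ rewrites to $q_1$ (in zero or more steps) if and only if $w'$ does. So
every word equal to $q_1$ in $M$ rewrites to $q_1$, which $q_0$ does not.
\end{proof}

\section{A u.e.i.\ word problem from elementary matrices}\label{sec:main}
We add to $\Sigma$ two letters $\lambda,\rho$, to be read as brackets, and put
$S=\Sigma\cup\{\lambda,\rho\}$. The plan is as follows.
Lemma~\ref{lem:ring} represents $S$ in a ring, where $\lambda w_n\rho$ becomes
$0$ for $n\in K_0$ and $1$ for $n\in K_1$. Multiplying the off-diagonal entry
of an elementary matrix by $\lambda w_n\rho$ therefore erases the matrix in
the first case, and preserves it in the second. Lemma~\ref{lem:comm} shows
that finitely many group relations suffice to imitate this multiplication.

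\begin{lem}\label{lem:ring}
There are a ring $R$ with $1\neq 0$ and a multiplicative map $w\mapsto\bar w$
from $S^*$ to $R$ such that $\bar u=\bar v$ for $(u,v)\in T$,
$\overline{\lambda q_0\rho}=0$, and $\overline{\lambda q_1\rho}=1$.
\end{lem}

\begin{proof}
Let $R$ be the ring of endomorphisms, acting on the right, of the free abelian
group whose basis is the set of infinite sequences of elements of $M$. Define
\begin{align*}
(m_0,m_1,\dots)\,\bar s&=(m_0s,m_1,\dots)\qquad (s\in\Sigma),\\
(m_0,m_1,\dots)\,\bar\lambda&=(1,m_0,m_1,\dots),\\
(m_0,m_1,\dots)\,\bar\rho&=
\begin{cases}(m_1,m_2,\dots)&\text{if } m_0=q_1,\\ 0&\text{otherwise.}\end{cases}
\end{align*}
For $w\in\Sigma^*$, the map $\bar w$ depends only on the value of $w$ in $M$.
Moreover $\overline{\lambda w\rho}$ is $1$ if this value is $q_1$, and is $0$
otherwise. It remains to recall that $q_0\ne q_1$ in $M$.
\end{proof}

For the rest of this section the indices $i,j,k,l,m$ range over
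$\{1,\dots,5\}$. Let $X$ be the finite set of symbols $x_{ij}(s)$ with $i\ne
j$ and $s\in S$. We extend the notation to all nonempty words over $S$ by the
recursion
\[
x_{ij}(ws)=[x_{ik}(w),x_{kj}(s)]\in F(X),
\]
where $s$ is a letter and $k$ is the least index other than $i,j$. Consider
the following finitely many relations, in which $s,t$ are \emph{letters}:
\begin{align}
[x_{ij}(s),x_{kl}(t)]&=1 &&(j\ne k,\ i\ne l),\label{R1}\\
[x_{ik}(s),x_{kj}(t)]&=x_{ij}(st) &&(i,j,k\text{ distinct}).\label{R2}
\end{align}

\begin{lem}\label{lem:comm}
Relations \eqref{R1} and \eqref{R2} imply that
$[x_{ik}(u),x_{kj}(v)]=x_{ij}(uv)$ for all nonempty words $u,v$ and all
distinct $i,j,k$.
\end{lem}

\begin{proof}
We use induction on $n=|uv|$. The case $n=2$ is \eqref{R2}. Let $n\ge3$ and
assume the statement for all smaller lengths.

\smallskip\noindent\emph{Step 1: $x_{ij}(u)$ commutes with $x_{kl}(v)$ if
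$j\ne k$, $i\ne l$ and $|u|,|v|<n$.} This goes by induction on $|u|+|v|$,
starting from \eqref{R1}. By symmetry we may suppose that $u=u'u''$ with both
factors nonempty. Choose $m\notin\{i,j,k,l\}$. Then
$x_{ij}(u)=[x_{im}(u'),x_{mj}(u'')]$, and both entries of this commutator
commute with $x_{kl}(v)$.

\smallskip\noindent\emph{Step 2: if $u,v,w$ are nonempty, $|uvw|=n$, and
$i,j,k,l$ are distinct, then}
\[
[x_{ik}(u),x_{kj}(vw)]=[x_{il}(uv),x_{lj}(w)].
\]
Put $a=x_{ik}(u)$, $b=x_{kl}(v)$, $c=x_{lj}(w)$. By the inductive hypothesis,
$p=[a,b]$ is $x_{il}(uv)$ and $q=[b,c]$ is $x_{kj}(vw)$. By Step~1, $a$
commutes with $c$, and $q$ commutes with $p$ and with $c$. Since $aba^{-1}=pb$
and $bcb^{-1}=qc$, we get
\[
aqa^{-1}=[pb,c]=p\,(qc)\,p^{-1}c^{-1}=[p,c]\,q.
\]
Thus $[a,q]=[p,c]$, as claimed.

\smallskip\noindent\emph{Step 3.} Fix $i\ne j$ and a word $z$ of length $n$.
For $0<r<n$ and $k\notin\{i,j\}$ put $C(r,k)=[x_{ik}(u),x_{kj}(v)]$, where
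$z=uv$ and $|u|=r$. Step~2 says that $C(r,k)=C(r',l)$ whenever $r\ne r'$ and
$k\ne l$. There are at least two values of $r$ and three values of $k$. So
$C(r,k)$ and $C(r,l)$ both equal $C(r',m)$, for $r'\ne r$ and
$m\notin\{i,j,k,l\}$. Hence $C(r,k)$ is independent of $k$, and then also of
$r$. By definition one of its values is $x_{ij}(z)$.
\end{proof}

\begin{thm}[Nies and Sorbi]\label{thm:main}
There is a nontrivial f.p.\ group $G$ whose word problem $=_G$ is u.e.i.
\end{thm}

\begin{proof}
Let $G$ have generators $X$ and relations \eqref{R1}, \eqref{R2} and, for all
$i\ne j$,
\begin{align}
x_{ij}(u)&=x_{ij}(v) &&((u,v)\in T),\label{R3}\\
x_{ij}(s\lambda q_0\rho)=1,\qquad x_{ij}(s\lambda q_1\rho)&=x_{ij}(s)
 &&(s\in S).\label{R4}
\end{align}
This presentation is finite.

Map $F(X)$ to $\mathrm{GL}_5(R)$ by $x_{ij}(s)\mapsto I+\bar s e_{ij}$. By
\eqref{eq:elem}, each $x_{ij}(w)$ goes to $I+\bar w e_{ij}$, and \eqref{R1}
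and \eqref{R2} are respected. By Lemma~\ref{lem:ring}, so are \eqref{R3} and
\eqref{R4}. As $x_{12}(\lambda q_1\rho)$ goes to $I+e_{12}\ne I$, the group
$G$ is nontrivial.

By Lemma~\ref{lem:comm}, if $x_{ij}(u)=_G x_{ij}(v)$ for all $i\ne j$, then
the same is true after multiplying $u$ and $v$ by a common word on the left or
on the right. So by \eqref{R3}, applying a rule of $T$ inside $w$ does not
change the value of $x_{ij}(w)$ in $G$. In particular
\[
x_{ij}(s\lambda w_n\rho)=_G x_{ij}(s\lambda q_\epsilon\rho)
\qquad\text{for } n\in K_\epsilon .
\]
Let $\theta_n$ be the endomorphism of $F(X)$ that sends each generator
$x_{ij}(s)$ to $x_{ij}(s\lambda w_n\rho)$. Then $\theta_n(g)$ is computable
from $n$ and $g$, and \eqref{R4} yields, for every $g\in F(X)$,
\begin{equation}\label{eq:switch}
\theta_n(g)=_G 1\ \text{ if } n\in K_0,\qquad
\theta_n(g)=_G g\ \text{ if } n\in K_1.
\end{equation}

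Now let $a\ne_G b$. The computable function $h(n)=a\,\theta_n(a^{-1}b)$ maps
$K_0$ into $[a]_G$ and $K_1$ into $[b]_G$. Given $u,v\in\omega$, compute
indices $u',v'$ of $h^{-1}(W_u)$ and $h^{-1}(W_v)$. If $W_u\supseteq[a]_G$ and
$W_v\supseteq[b]_G$ are disjoint, then so are $W_{u'}\supseteq K_0$ and
$W_{v'}\supseteq K_1$, whence $h(\psi(u',v'))\notin W_u\cup W_v$. Thus
$(u,v)\mapsto h(\psi(u',v'))$ is productive for $([a]_G,[b]_G)$, and the
$s$-$m$-$n$ theorem gives an index for it computably in $a,b$.
\end{proof}

\section{Provable equivalence in arithmetic}\label{sec:PA}
A ceer $E$ is \emph{uniformly finitely precomplete} (\emph{u.f.p.}) if there
is a total computable function $f(D,e,x)$, with $D$ ranging over finite sets
given by canonical indices, such that $f(D,e,x)\mathrel{E}\phi_e(x)$ whenever
$\phi_e(x)$ converges and is $E$-equivalent to a member of $D$. A
\emph{diagonal function} for $E$ is a computable function that moves each
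number out of its class. By work of Montagna and Bernardi \cite{Montagna,BM}
(see also \cite[Proposition~4.1]{NS}), a u.f.p.\ ceer with a diagonal function
is carried by a computable permutation of $\omega$ onto $\sim_{PA}$, the
relation of provable equivalence between sentences of Peano arithmetic.

Nies and Sorbi asked whether the word problem of a f.p.\ group can be of this
kind. Delle Rose, San Mauro and Sorbi~\cite{DSS} realized $\sim_{PA}$ as the
word problem of a c.e.\ ring. We know of no earlier answer for f.p.\ groups.
The selection argument below has a counterpart for lattices in work of Andrews
and Sorbi~\cite{AS}.

\begin{thm}\label{thm:PA}
The word problem of the group $G$ of Theorem~\ref{thm:main} is u.f.p.\ and is
computably isomorphic to $\sim_{PA}$.
\end{thm}

\begin{proof}
Given $D=\{d_1,\dots,d_k\}$, $e$ and $x$, consider the search that waits for
$\phi_e(x)$ to converge, and then enumerates $=_G$ until it first finds an $i$
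with $\phi_e(x)=_G d_i$. For each $j\le k$ compute an index $n_j$ of a program
that ignores its input, runs this search, and outputs $1$ if $i=j$ and $0$ if
$i\ne j$. The function
\[
f(D,e,x)=\theta_{n_1}(d_1)\cdots\theta_{n_k}(d_k)
\]
is total computable. If $\phi_e(x)$ converges and is equivalent to a member of
$D$, the search returns some $i$. Then $n_i\in K_1$ and all other $n_j$ are in
$K_0$, so \eqref{eq:switch} gives $f(D,e,x)=_G d_i=_G\phi_e(x)$. Finally,
multiplication by a fixed nontrivial element of $G$ is a diagonal function.
\end{proof}

\begin{rem}
The conclusion holds for every nontrivial f.p.\ group $H$ with u.e.i.\ word
problem, including the one in~\cite{NS}. Indeed, every disjoint pair of c.e.\
sets is many-one reducible to every effectively inseparable pair of c.e.\ sets
\cite[II.4.13]{Soare}. For a generator $x\ne_H1$, let $n\mapsto\theta_n(x)$
reduce $(K_0,K_1)$ to $([1]_H,[x]_H)$; for the other generators put
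$\theta_n(x)=1$. The resulting endomorphisms of the free group satisfy
\eqref{eq:switch} for $H$.
\end{rem}

\section{Word problems of groups of computable permutations}\label{sec:perm}
We keep from \cite[Section~5]{NS} the idea of shifting columns and isolating
one of them by a commutator, but we code numbers by translations instead of
cycles. One group then serves for both theorems.

Identify $\Z\times\omega\times\Z$ with $\omega$ by a bijection that is
primitive recursive in both directions. \emph{Column} $x$ is the set of triples
with first entry $x$. For a computable $f\colon\Z\times\omega\to\omega$, let
$H_f$ be generated by
\[
\sigma(x,n,m)=(x+1,n,m),\qquad \alpha(x,n,m)=(x,n,m+f(x,n)),
\]
and the involution $\tau$ that sends $(0,n,m)$ to $(0,n,-m)$ and fixes all
points outside column $0$. We compose from right to left, and write
$\alpha_y=\sigma^{-y}\alpha\sigma^y$ and $\tau_y=\sigma^{-y}\tau\sigma^y$.
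Thus $\alpha_y$ adds $f(x+y,n)$ to the last entry of $(x,n,m)$. The commutator
$t_y=[\alpha_y,\tau]$ fixes all points outside column $0$, and
\begin{equation}\label{eq:t}
t_y(0,n,m)=(0,n,m+2f(y,n)).
\end{equation}

\begin{thm}[{\cite[Theorem~5.1]{NS}}]
Some finitely generated group of computable permutations has a word problem
that is universal among $\Pi^0_1$ equivalence relations.
\end{thm}

\begin{proof}
As in \cite{NS}, we use the result of Ianovski et
al.~\cite[Section~3]{IMNN} that for some computable
$f\colon\omega^2\to\omega$, the relation $(\forall n)[f(y,n)=f(z,n)]$ is such
a universal relation. Put $f(x,n)=0$ for $x<0$. By \eqref{eq:t}, the map
$y\mapsto t_y$ reduces this relation to the word problem of $H_f$, which is
$\Pi^0_1$.
\end{proof}

\begin{thm}[{\cite[Theorem~5.2]{NS}}]
From a $\Pi^0_1$ set $P\subseteq\omega$ one can effectively obtain three
permutations, primitive recursive along with their inverses, that generate a
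group whose word problem is truth-table equivalent to $P$.
\end{thm}

\begin{proof}
Let $n$ code a pair $(y,s)\in\Z\times\omega$. Put $f(x,n)=1$ if $x=y$ and $y$
is enumerated into the c.e.\ set $\Z\smallsetminus P$ within $s$ steps, and
$f(x,n)=0$ otherwise. The generators of $H_f$ and their inverses are primitive
recursive. By \eqref{eq:t}, $y\in P$ if and only if $t_y=1$.

Conversely, let $g$ be a word in the generators. If its exponent sum in
$\sigma$ is not zero, then $g\ne1$. Otherwise rewrite $g$ as a product of
elements $\alpha_y^{\pm1}$ and $\tau_y$ with $|y|\le N$, for some $N$. On
column $x$ it acts on the last entry by
\[
m\mapsto \epsilon_x m+\sum_{|y|\le N}c_{x,y}\,f(x+y,n).
\]
The sign $\epsilon_x$ and the integers $c_{x,y}$ are computable from $g$ and
$x$. They are the same for all $x$ with $|x|>N$, since the $\tau_y$ act
trivially on those columns. For each $n$ at most one term of the sum is
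nonzero. So $g$ is the identity on column $x$ if and only if
\[
\epsilon_x=1\quad\text{and}\quad x+y\in P\text{ whenever } c_{x,y}\ne0 .
\]
For $x=-N-1$ every $x+y$ is negative. The condition then forces all $c_{x,y}$
to vanish, and so makes $g$ the identity on every column with $|x|>N$. Hence
$g=1$ if and only if the condition holds for $-N-1\le x\le N$. This is a
truth-table condition on $P$.
\end{proof}

\end{document}
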